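\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{exm}[lem]{Example}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\lP}{\boldsymbol{\lambda}_{\mathcal{P}}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}

\title{Necessary and sufficient conditions for smooth\\ marginal log-linear parameterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A complete collection of marginal log-linear parameters specifies, for each interaction, the marginal table in which it is measured. We give a polynomial-time combinatorial test for when such a collection parameterizes the joint distribution. First we show that a collection which passes the test is smooth on every contingency table. Second we prove the converse for all collections that respect the hierarchy principle within each margin, as those arising from conditional distributions and conditional independences do. Such a collection is smooth on every table if and only if it passes the test, and if and only if it contains no `obstructed circuit'. Every obstructed circuit yields an explicit positive distribution at which the Jacobian is singular. Finally we show that, once continuous variables are allowed, the test is necessary and sufficient for an arbitrary complete collection to identify the joint density.
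\end{abstract}

\section{Introduction}

Hypotheses about categorical data often concern marginal or conditional distributions rather than the joint table. The marginal log-linear (MLL) parameters of \citet{br:02} accommodate them by letting each interaction be measured in a margin of the analyst's choice. They are a standard tool for defining and fitting conditional independence models and graphical Markov models \citep{rudas:10, evans:13}. The method depends on the chosen parameters forming a smooth parameterization of the joint distribution. When they do, linear constraints on them define curved exponential families, and the usual likelihood asymptotics apply.

Bergsma and Rudas proved that each interaction must be used exactly once, and that this is enough when the margins can be put in a suitable order. Many natural specifications admit no such order. The simplest involves the loop of conditional distributions
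\begin{align}
p_{1|2}, \qquad p_{2|3}, \qquad p_{3|1}, \label{eqn:loop}
\end{align}
in which each margin needs information from the next. \citet{forcina:12} and \citet{evans:15} found smooth collections beyond the ordered ones, including this loop. Evans asked exactly which collections are smooth, and conjectured that using each interaction once is sufficient.

This paper answers the question for parameterizations that are to be valid whatever the numbers of categories. We introduce a procedure which repeatedly merges cycles of margins, and call a collection \emph{reducible} if all its margins end up in one group. There are three results.
\begin{enumerate}
\item Every reducible collection is smooth on every table (Theorem \ref{thm:suff}).
\item Call a collection \emph{ascending} if, within each margin, it includes the higher-order relatives of every interaction it includes. An ascending collection is smooth on every table if and only if it is reducible, and if and only if it avoids one explicit configuration (Theorem \ref{thm:main}). The same criterion is exact on any single table with enough categories.
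\item An arbitrary collection, ascending or not, identifies joint densities on all state spaces, discrete or continuous, if and only if it is reducible (Theorem \ref{thm:cont}).
\end{enumerate}
The ascending condition is the hierarchy principle for log-linear models, applied one margin at a time. It makes the meaning of the parameters independent of the choice of contrasts. It is also needed in the second result: on finite tables some non-ascending collections are smooth without being reducible, and we do not classify these.

Section \ref{sec:mllps} sets out the definitions and earlier results. Section \ref{sec:merge} describes the merging procedure and proves sufficiency. Section \ref{sec:circuits} gives the characterization for ascending collections, and Section \ref{sec:singular} constructs the singular points that it requires. Section \ref{sec:cont} treats continuous variables, and Section \ref{sec:discuss} discusses what remains open. A graph-theoretic lemma is proved in the appendix.

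\section{Marginal Log-Linear Parameters} \label{sec:mllps}

Let $V$ be a finite set, and let each $X_v$, $v \in V$, take finitely many values, at least two. A \emph{table} is a choice of these sets of levels. All distributions $p$ are strictly positive, and $p_M$ is the distribution of $X_M = (X_v : v \in M)$. We write $2^M$ for the family of subsets of $M$, and in examples we write $13$ for $\{1,3\}$.

A \emph{coding} is a choice of probability weights $w_v$ on the levels of each variable. Let $U_v$ be the operator which averages a function over $x_v$ with these weights, and for $L \subseteq V$ put
\[
\Pi_L = \prod_{v \in L} (I - U_v) \prod_{v \notin L} U_v .
\]
These projections annihilate one another and sum to the identity. For a family $\bA$ of subsets of $V$, let $H(\bA)$ be the sum of the ranges of $\Pi_L$ over $L \in \bA$. Then $H(2^M)$ is the space of functions of $x_M$, and $H(\bA) \cap H(\bA') = H(\bA \cap \bA')$.

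\begin{dfn}
The MLL parameter with \emph{effect} $L$ and \emph{margin} $M \supseteq L$ is $\lambda_L^M = \Pi_L \log p_M$. A \emph{complete collection} $\cP$ assigns one margin $M(L) \supseteq L$ to each non-empty $L \subseteq V$, and we put
\[
\lP = \big(\lambda_L^{M(L)} : \emptyset \neq L \subseteq V\big).
\]
The collection is \emph{smooth} on a given table if $p \mapsto \lP$ is a diffeomorphism from the open probability simplex onto an open subset of $H(2^V \setminus \{\emptyset\})$.
\end{dfn}

Uniform weights give the usual parameters, and point masses give baseline-category contrasts. It is convenient to treat $\emptyset$ as a further effect, with margin $M(\emptyset) = \emptyset$; this adds no parameter. Note that $V = M(V)$ is always a margin. For each margin $M$ define
\[
\bL_M = \{L : M(L) = M\}, \qquad \bD_M = 2^M \setminus \bL_M .
\]
Thus $\bL_M$ holds the effects measured in $M$, and $\bD_M$ holds the effects in $M$ that are measured elsewhere. Two distributions $p,q$ have the same parameters precisely when
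\begin{align}
\log (q_M / p_M) \in H(\bD_M) \quad \text{for every margin } M. \label{eqn:same}
\end{align}
The next lemma is the infinitesimal version of this statement.

\begin{lem} \label{lem:jac}
For a complete collection $\cP$ and a distribution $p$, the following are equivalent.
\begin{enumerate}
\item[(a)] The Jacobian of $\lP$ is singular at $p$.
\item[(b)] Some function $h \neq 0$ has $\E[h \mid X_M] \in H(\bD_M)$ for every margin $M$.
\item[(c)] There are functions $r_M \in H(2^M)$, one for each margin and not all zero, such that $r_M$ is orthogonal to $H(\bD_M)$ in $L^2(p)$ and $\sum_M r_M = 0$.
\end{enumerate}
\end{lem}

\begin{proof}
Tangent vectors to the simplex have the form $ph$ with $\E h = 0$, which is the condition in (b) for $M = \emptyset$. The derivative of $\log p_M$ in this direction is $\E[h \mid X_M]$, so (a) and (b) are equivalent.

Let $R_M$ be the orthogonal complement of $H(\bD_M)$ in $H(2^M)$. Then (b) says that some $h \neq 0$ is orthogonal to every $R_M$. Since $\dim R_M = \dim H(\bL_M)$ and the families $\bL_M$ partition $2^V$, these dimensions sum to the number of cells. So the spaces $R_M$ fail to span if and only if they are linearly dependent, which is (c).
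\end{proof}

\begin{dfn}
A complete collection is \emph{ascending} if $L \subseteq K \subseteq M(L)$ implies $M(K) = M(L)$; equivalently, if each $\bD_M$ is closed under taking subsets.
\end{dfn}

In that case $H(\bD_M)$ is spanned by the functions of $x_K$ for $K \in \bD_M$. By (\ref{eqn:same}) and Lemma \ref{lem:jac}, smoothness then does not depend on the coding. The usual building blocks of marginal models are all of this type. For disjoint $A,B,C$, the conditional distribution $p_{A|B}$ is described by the effects in the margin $A \cup B$ that meet $A$. The independence $X_A \indep X_B \mid X_C$ sets to zero the effects in $A \cup B \cup C$ that meet both $A$ and $B$ \citep{rudas:10}.

\subsection{Existing Results}

A complete collection is called \emph{hierarchical} if its margins can be ordered so that $M(L)$ is the first one containing $L$. This is much stronger than being ascending. \citet{br:02} proved that hierarchical collections are smooth and that completeness is necessary; see \citet{rudas:23} for a survey.

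\citet{forcina:12} proved smoothness for complete collections with two margins, and gave a fixed point algorithm and a numerical test for loops. \citet{colombi:14} applied related methods to context-specific independences. The closest work is that of \citet{evans:15}, who worked with binary variables. He proved smoothness for nested margins (his Corollary 3.6), for at most three margins (Corollary 4.6), and for certain loops of conditional distributions (Section 5), and gave rules for removing a variable. His Conjecture 6.1 is that every complete collection is smooth. We know of no published necessary condition other than completeness.

The related question of when conditional distributions alone determine a joint distribution goes back to \citet{gelman:93}.

\section{Merging Margins} \label{sec:merge}

We begin with an argument for the loop (\ref{eqn:loop}) that is suitable for generalization.

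\begin{exm} \label{exm:loop}
Suppose that $p$ and $q$ share the three conditionals in (\ref{eqn:loop}), and let $k_M$ be the Kullback--Leibler divergence $\E_q \log(q_M/p_M)$. Then
\[
k_{12} = k_2 \leq k_{23} = k_3 \leq k_{13} = k_1 \leq k_{12}.
\]
Equality must hold throughout, and this forces $q_M/p_M$ to be the same function for $M = 12$, $23$ and $13$. From here on the three margins can be treated as one.
\end{exm}

For a set $c$ of margins, which we call a \emph{group}, define
\[
\bL_c = \bigcup_{M \in c} \bL_M, \qquad \bA_c = \bigcup_{M \in c} 2^M, \qquad \bD_c = \bA_c \setminus \bL_c .
\]
For two groups write $c \preceq d$ if $\bD_c \subseteq \bA_d$. In words, everything that $c$ needs from elsewhere can be seen in the margins of $d$.

\begin{dfn}
Start with each margin, including $\emptyset$, in a group of its own. Whenever there are distinct groups $c_1, \ldots, c_k$, $k \geq 2$, with
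\[
c_1 \preceq c_2 \preceq \cdots \preceq c_k \preceq c_1,
\]
replace them by their union. Stop when no such cycle exists. The collection is \emph{reducible} if just one group remains.
\end{dfn}

Each merge requires only a search for a cycle in a directed graph, and there are fewer merges than margins. The running time is therefore polynomial in $2^{|V|}$, the length of the list that specifies $\cP$.

\begin{lem} \label{lem:groups}
Every group $c$ that arises satisfies $\bD_c = \bigcap_{M \in c} \bD_M$. The final groups do not depend on the order of the merges.
\end{lem}

\begin{proof}
Let $c$ be formed from the cycle $c_1, \ldots, c_k$. An effect $L \in \bD_c$ lies in some $\bA_{c_i}$ and in no $\bL_{c_j}$. Hence $L \in \bD_{c_i} \subseteq \bA_{c_{i+1}}$, so $L \in \bD_{c_{i+1}}$, and so on around the cycle. This shows that $\bD_c \subseteq \bigcap_i \bD_{c_i}$. The reverse inclusion is clear, and the first claim follows by induction.

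Now fix the final partition of one run, and suppose that the current partition of another run refines it. If $c \preceq d$ are current groups contained in the final groups $c'$ and $d'$, then $\bD_{c'} \subseteq \bD_c \subseteq \bA_d \subseteq \bA_{d'}$, so $c' \preceq d'$. There are no cycles among final groups, so any current cycle lies inside one of them. By induction the second final partition refines the first, and by symmetry they are equal.
\end{proof}

\begin{thm} \label{thm:suff}
A reducible collection is smooth on every table, for every coding.
\end{thm}

\begin{proof}
Suppose that $p$ and $q$ have the same parameters, and let $g_M = \log(q_M/p_M)$. We show by induction on the merges that $g_M$ is the same function $g_c$ for all margins $M$ in a group $c$. By (\ref{eqn:same}) and Lemma \ref{lem:groups}, this function then lies in $H(\bD_c)$.

Assume this for the current groups, and put $p^c = p \, e^{g_c}$. This is a probability distribution whose $M$-margin is $q_M$ for each $M \in c$. Hence $p^c$ and $q$ give the same expectation to every function in $H(\bA_c)$. If $c \preceq d$ then both $g_c$ and $g_d$ lie in $H(\bA_d)$, and so
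\begin{align}
\E_q \, g_d - \E_q \, g_c = \E_{p^d} \log (p^d / p^c) \geq 0, \label{eqn:kl}
\end{align}
with equality only if $g_c = g_d$. Around a cycle the left-hand sides sum to zero. All the functions on the cycle are therefore equal, which completes the induction. When one group remains we have $g_V = g_\emptyset = 0$, so $p = q$.

For the Jacobian, suppose that $g_M = \E[h \mid X_M]$ lies in $H(\bD_M)$ for every margin, and run the same induction. Now $h - g_c$ is orthogonal to $H(\bA_c)$. If $c \preceq d$ then $g_d - g_c = (h - g_c) - (h - g_d)$ is orthogonal to $g_c$, so in place of (\ref{eqn:kl}) we have
\[
\E g_d^2 - \E g_c^2 = \E (g_d - g_c)^2 .
\]
We conclude that $h = g_V = g_\emptyset = 0$, and the Jacobian is non-singular by Lemma \ref{lem:jac}. An injective analytic map with non-singular Jacobian is a diffeomorphism onto an open set.
\end{proof}

Equation (\ref{eqn:kl}) is the Pythagorean identity of \citet{csiszar:75}. Summing information inequalities around a cycle is a device used by \citet{studeny:92} for conditional independence implications.

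\begin{exm}
Hierarchical collections are reducible, since the margins merge one at a time, in order, with the group containing $\emptyset$. Collections with nested margins are reducible, since the margins merge one at a time, from the top down, with the group containing $V$. For a case that needs a longer cycle, take Example 5.4 of \citet{evans:15}:
\[
\begin{array}{r|l}
M & \bL_M \\ \hline
123 & 2,\ 12,\ 23,\ 123 \\
134 & 3,\ 13,\ 34,\ 134 \\
124 & 4,\ 14,\ 24,\ 124 \\
1234 & 1,\ 234,\ 1234.
\end{array}
\]
Here $\bD_{123} = 2^{13}$, $\bD_{134} = 2^{14}$ and $\bD_{124} = 2^{12}$, so the first three margins form a cycle. The resulting group merges with $1234$, and then with $\emptyset$.
\end{exm}

\section{Obstructed Circuits} \label{sec:circuits}

The next example shows how merging can fail.

\begin{exm} \label{exm:four}
The following ascending collection appears in Example 5.5 of \citet{evans:15}, where its smoothness is left open.
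\[
\begin{array}{r|l}
M & \bL_M \\ \hline
14 & 1,\ 4,\ 14 \\
23 & 2,\ 3,\ 23 \\
123 & 12,\ 123 \\
124 & 24,\ 124 \\
234 & 34,\ 234 \\
134 & 13,\ 134 \\
1234 & 1234
\end{array}
\]
The margins $14$ and $23$ merge with $\emptyset$, and then the procedure stops. The three-way margins form a loop, passing on the effects $13$, $12$, $24$ and $34$ in turn. This loop differs from (\ref{eqn:loop}) because the margin $123$ also takes in the effect $23$, which is measured in a margin that sees nothing of the loop.
\end{exm}

It turns out that this is the only thing that can go wrong.

\begin{dfn}
A \emph{circuit} is a cyclic sequence of effects $L_1, \ldots, L_k$, repetitions allowed, in which $L_{j-1} \subseteq M(L_j)$ for every $j$ (with $L_0 = L_k$). An effect $G$ \emph{obstructs} the circuit if
\begin{enumerate}
\item[(a)] $G$ is contained in some, but not all, of the margins $M(L_j)$; and
\item[(b)] no $L_j$ is contained in $M(G)$.
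\end{enumerate}
\end{dfn}

\begin{thm} \label{thm:main}
Let $\cP$ be an ascending complete collection with $m$ non-empty margins. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cP$ is smooth on every table.
\item[(ii)] $\cP$ is smooth on some table in which each variable has at least $3 \cdot 2^m$ levels.
\item[(iii)] $\cP$ has no obstructed circuit.
\item[(iv)] $\cP$ is reducible.
\end{enumerate}
\end{thm}

Clearly (i) implies (ii), and (iv) implies (i) by Theorem \ref{thm:suff}. That (ii) implies (iii) is Proposition \ref{prop:sing} in the next section. The remaining implication is the following lemma, whose proof is in the appendix.

\begin{lem} \label{lem:comb}
An ascending complete collection with no obstructed circuit is reducible.
\end{lem}

Thus a sequence of merges certifies smoothness, an obstructed circuit certifies its failure, and one of the two always exists. In Example \ref{exm:four} the circuit $13, 12, 24, 34$ is obstructed by $G = 23$, so that collection is not smooth on large tables.

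Call a margin $M$ \emph{conditional} if $\bD_M = 2^C$ for some $C \subset M$, so that its parameters describe $p_{M \setminus C | C}$. The following corollary extends Evans's result on a single loop to arbitrarily interlocking loops of conditional distributions.

\begin{cor}
Let $\cP$ be ascending and complete. Suppose that, in every circuit involving more than one margin, all the margins $M(L_j)$ are conditional. Then $\cP$ is smooth on every table.
\end{cor}

\begin{proof}
If $G$ obstructs a circuit, there are consecutive effects $F, L$ with $G \nsubseteq M(F)$ and $G \subseteq M(L)$. Inserting $K = F \cup G$ between them gives another circuit, so $M(K)$ is conditional. Neither $M(F)$ nor $M(G)$ contains $K$, so $F$ and $G$ both lie in $\bD_{M(K)}$. This family is closed under unions, so it contains $K$, which is impossible.
\end{proof}

\begin{exm}
Evans hoped to show that the five-variable model in his Example 5.7 is a curved exponential family by extending its parameters to a smooth complete collection. Those parameters have
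\[
M(13) = 134, \quad M(35) = 135, \quad M(34) = 2345, \quad M(15) = 125 .
\]
The circuit $13, 35, 34$ is obstructed by $15$. So no ascending extension is smooth on large tables, however the other effects are assigned.
\end{exm}

\section{Constructing Singular Points} \label{sec:singular}

We now turn an obstructed circuit into a linear relation as in Lemma \ref{lem:jac}(c). The idea is that a margin which combines two effects can amplify a perturbation. The circuit carries the amplified perturbation back to one of the two effects, while condition (b) of the definition shields the other.

The first tool lets us attach a random variable to a set of coordinates so that it cannot be seen from any smaller set. It is the additive secret sharing construction from cryptography \citep[see][]{ito:87}.

\begin{lem} \label{lem:share}
Let $Z = (Z_i)$ be a finite family of random variables, each with values in a finite cyclic group or the circle, having a positive joint density $\pi$ with respect to the uniform distribution. Give each $Z_i$ a non-empty \emph{site} $K_i \subseteq V$. Call $Z_i$ \emph{visible} in $M$ if $K_i \subseteq M$, and write $Z_{[M]}$ for the variables visible in $M$.

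Then there are variables $X_v$, with a positive joint density, such that $Z_i$ is a function of $X_{K_i}$ and, for every $M \subseteq V$ and integrable $\phi$,
\[
p_M(X_M) = \pi_{[M]}(Z_{[M]}), \qquad \E[\phi(Z) \mid X_M] = \E[\phi(Z) \mid Z_{[M]}] .
\]
Here $\pi_{[M]}$ is the marginal density of $Z_{[M]}$, and all densities are with respect to uniform distributions.
\end{lem}

\begin{proof}
Let $X_v = (\xi_{iv} : v \in K_i)$, where $\xi_{iv}$ takes values in the same group as $Z_i$, and define $Z_i = \sum_{v \in K_i} \xi_{iv}$. Under the uniform distribution, and given $X_M$, the variables $Z_i$ not visible in $M$ are independent and uniform, because each has a summand outside $M$. Give $X_V$ the density $\pi(Z)$. Integrating $\pi(Z)$ and $\phi(Z)\pi(Z)$ over $x_{V \setminus M}$ yields both identities.
\end{proof}

The second tool provides the amplification.

\begin{lem} \label{lem:table}
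There is a positive distribution for $S \in \{-1,0,1\}$ and $T, Y \in \{-1,1\}$, under which all three have mean zero, with the following property. If $A = \frac{19}{12} S$, $B = -\frac34 T$ and $f = A + B$, then
\begin{gather*}
\E[Y - f \mid S] = \E[Y - f \mid T] = 0, \\
\E[fY \mid S] = \E[fY \mid T] = \tfrac{17}{24}, \qquad \E[AY] = \tfrac{17}{16}.
\end{gather*}
\end{lem}

\begin{proof}
Take probabilities proportional to the counts in the first two rows below, which total $2736$. The last two rows are sums over the two values of $Y$, weighted by the counts.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{r|cccccc}
(S,T) & (1,1) & (1,-1) & (0,1) & (0,-1) & (-1,1) & (-1,-1) \\ \hline
Y = 1 & 993 & 6 & 8 & 280 & 6 & 75 \\
Y = -1 & 75 & 6 & 280 & 8 & 6 & 993 \\ \hline
f & 5/6 & 7/3 & -3/4 & 3/4 & -7/3 & -5/6 \\
\sum (Y - f) & 28 & -28 & -56 & 56 & 28 & -28 \\
\sum fY & 765 & 0 & 204 & 204 & 0 & 765
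\end{array}
\]
The table is unchanged when all three signs are reversed, so the means vanish. The row for $Y - f$ sums to zero for each value of $S$ and for each value of $T$. The conditional means of $fY$ are $765/1080$, $408/576$ and $969/1368$, and each equals $17/24$. Lastly $\E[AY] = \frac{19}{12} \cdot \frac{1836}{2736} = \frac{17}{16}$.
\end{proof}

The essential feature is that $\E[AY] > 1 = \E Y^2$: one component of the additive regression of $Y$ has a larger covariance with $Y$ than $Y$ has with itself.

\begin{prop} \label{prop:sing}
Let $\cP$ be an ascending complete collection with $m$ non-empty margins and an obstructed circuit. On any table in which each variable has at least $3 \cdot 2^m$ levels, the Jacobian of $\lP$ is singular at some positive distribution.
\end{prop}

\begin{proof}
\emph{The path.} Let $G$ obstruct the circuit. Choose an effect $F$ of the circuit such that $G \nsubseteq M(F)$, but $G$ is contained in the margin of the next effect. That margin contains $F \cup G$. Following the circuit therefore gives a sequence
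\[
K_0 = F \cup G, \ K_1, \ \ldots, \ K_l, \ F
\]
in which each term is contained in the margin of the next, and no term is contained in $M(G)$. Take a shortest sequence with these properties. Then $K_l$ is the only $K_j$ contained in $M(F)$, and $l \geq 1$ because $G \nsubseteq M(F)$. The margins of $K_1, \ldots, K_l, F$ are distinct, since otherwise there would be a shortcut, and they differ from $M(G)$. Hence $l + 2 \leq m$.

\emph{The distribution.} Let $(S,T,Y_0)$ be as in Lemma \ref{lem:table}. For $1 \leq j \leq l$ let $Y_j$ be $Y_{j-1}$ multiplied by an independent random sign with mean $t$, where $t \in (0,1)$ is defined by
\[
t^{2l} = 16/17 .
\]
Identify the levels of each variable with a cyclic group, and apply Lemma \ref{lem:share} with the site $F$ for $S$, the site $G$ for $T$, and the site $K_j$ for $Y_j$. Each $X_v$ then has at most $3 \cdot 2^{l+2} \leq 3 \cdot 2^m$ levels. To reach the given table, split levels into sublevels, chosen uniformly and independently. This does not change the conditional expectation of any function of $(S,T,Y_0,\ldots,Y_l)$ given any $X_K$.

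Call $r$ a \emph{residual} for the margin $M$ if it is a function of the variables visible in $M$ and, for every $K \in \bD_M$, it has mean zero given the variables visible in $K$. Since $\cP$ is ascending, such an $r$ is orthogonal to $H(\bD_M)$. Note also that no $K \in \bD_{M(L)}$ contains $L$. We exhibit $l+3$ residuals.

\emph{The margin $M(G)$.} Only $T$ is visible here, and it is visible in no $K \in \bD_{M(G)}$. So $r_G = B$ is a residual.

\emph{The margin $M(F)$.} Only $S$ and $Y_l$ are visible here, and $S$ is visible in no $K \in \bD_{M(F)}$. As $A$ and $Y_l$ have mean zero,
\[
\E[A \mid Y_l] = \E[A Y_l] \, Y_l = \tfrac{17}{16} t^l \, Y_l = t^{-l} Y_l .
\]
So $r_F = A - t^{-l} Y_l$ is a residual.

\emph{The margin $M(K_j)$, $j \geq 1$.} Let $r_j$ be $Y_j$ minus its conditional mean given the other variables visible in $M(K_j)$. This is a residual. The conditioning variables include $Y_{j-1}$. By the Markov property, the conditional mean depends only on $Y_{j-1}$ and on the first visible $Y_{j'}$ with $j' > j$, if there is one. It is an odd function of these signs, and hence linear. Thus
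\[
r_j = Y_j - a_j Y_{j-1} - b_j Y_{j'}, \qquad |a_j| + |b_j| < 1,
\]
where the last term is omitted if there is no $j'$. The inequality holds because $|a_j| + |b_j|$ is the largest absolute value of the conditional mean.

The Markov property also gives $\E[r_j \mid Y_0] = 0$. So the formula for $r_j$ remains true if each $Y_i$ is replaced by $Y_i - t^i Y_0$, which vanishes for $i = 0$. The resulting $l \times l$ matrix of coefficients is strictly diagonally dominant, and hence invertible. Writing $\mathcal{R}$ for the span of $r_1, \ldots, r_l$, we obtain
\begin{align}
Y_i - t^i Y_0 \in \mathcal{R}, \qquad 1 \leq i \leq l. \label{eqn:span}
\end{align}

\emph{The margin $M(K_0)$.} Let $n \geq 1$ be the first index for which $Y_n$ is visible in $M(K_0)$, and let $\tau = t^n$. Define
\[
\kappa = \frac{1 - \tau^2}{1 - \frac{17}{24} \tau^2} > 0, \qquad
\beta = \tau \left(1 - \tfrac{17}{24} \kappa \right), \qquad
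r_0 = Y_0 - \kappa f - \beta Y_n ,
\]
so that $\kappa = 1 - \beta \tau$. If there is no such $n$, take $\tau = \beta = 0$ and $\kappa = 1$, and omit $Y_n$ from what follows. By Lemma \ref{lem:table},
\begin{align*}
\E[r_0 \mid S] &= (1 - \kappa - \beta\tau) \, \E[Y_0 \mid S] = 0, \\
\E[r_0 Y_n \mid S] &= \tau - \tfrac{17}{24} \kappa \tau - \beta = 0 .
\end{align*}
Since $Y_n$ is binary, $\E[r_0 \mid S, Y_n] = 0$, and the Markov property gives $\E[r_0 \mid S, Y_n, \ldots, Y_l] = 0$. The same holds with $T$ in place of $S$. A set $K \in \bD_{M(K_0)}$ does not contain $F \cup G$, so neither $Y_0$ nor both of $S, T$ are visible in it. Hence $r_0$ is a residual.

\emph{The relation.} By (\ref{eqn:span}), modulo $\mathcal{R}$ we have
\[
r_0 \equiv \kappa (Y_0 - A - B), \qquad r_F \equiv A - Y_0, \qquad r_G = B .
\]
Therefore $\kappa^{-1} r_0 + r_F + r_G$ is a linear combination of $r_1, \ldots, r_l$. Collect the terms of this relation by margin. The only term belonging to $M(G)$ is $r_G$, which is not zero. The Jacobian is singular by Lemma \ref{lem:jac}(c).
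\end{proof}

For Example \ref{exm:four}, take $F = 13$, $G = 23$ and the path $123, 12, 24, 34$. This gives a singular point on a $12 \times 16 \times 24 \times 4$ table.

\section{Continuous Variables} \label{sec:cont}

The definitions of Section \ref{sec:mllps} make sense when each $X_v$ takes values in an arbitrary probability space, with measure $w_v$, and $p$ is a density with respect to $w = \prod_v w_v$. Call a pair of densities $p, q$ \emph{admissible} if all the functions $\log p_M$ and $\log q_M$ are $w$-integrable, and all the MLL parameters of both densities are $q$-integrable. On a finite table with uniform coding, every pair of positive distributions is admissible.

Say that $\cP$ is \emph{identifying} if, on all state spaces, an admissible pair with the same value of $\lP$ must be equal almost everywhere. In this setting the ascending condition can be dropped.

\begin{thm} \label{thm:cont}
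A complete collection is identifying if and only if it is reducible.
\end{thm}

\begin{proof}
If $\cP$ is reducible, the injectivity argument of Theorem \ref{thm:suff} applies. Indeed, when $c \preceq d$, both $g_c$ and $g_d$ are finite sums of $q$-integrable functions, each depending on one margin of $d$. So (\ref{eqn:kl}) is valid.

Suppose that $\cP$ is not reducible. The final groups have no cycles, so they can be listed as $c_0, \ldots, c_n$, $n \geq 1$, in such a way that $c_k \not\preceq c_j$ whenever $j < k$. For each such pair choose
\[
L(j,k) \in \bD_{c_k} \setminus \bA_{c_j},
\]
and note that this effect is not empty.

Let $\epsilon_1, \ldots, \epsilon_n$ be independent standard normal variables, and let $W_j = \epsilon_1 + \cdots + \epsilon_j$, with $W_0 = 0$. The variables $W_n - W_j$, $0 \leq j < n$, form a basis for the span of the $\epsilon_i$. For $1 \leq k \leq n$ and non-empty $L \in \bD_{c_k}$, we may therefore define $Q_{kL}$ in this span by
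\begin{align}
\operatorname{Cov}(Q_{kL}, W_n - W_j) =
\begin{cases}
k - j & \text{if } j < k \text{ and } L = L(j,k), \\
0 & \text{otherwise.}
\end{cases} \label{eqn:cov}
\end{align}
Since $\operatorname{Cov}(W_k, W_n - W_j) = \max(k-j, 0)$, we have $\sum_L Q_{kL} = W_k$.

Take further independent standard normal variables $\zeta_{kL}$, let $\bar\zeta_k$ be their average over $L$, and set
\[
Z_{kL} = Q_{kL} + \zeta_{kL} - \bar\zeta_k, \qquad \text{so that} \qquad \sum_L Z_{kL} = W_k .
\]
The Gaussian vector $Z$ is non-degenerate. In a vanishing linear combination the $\zeta$ terms force the coefficients to depend on $k$ alone, and the $W_k$ are linearly independent.

Identify the real line with the circle, up to a null set, by means of the standard normal distribution function. Apply Lemma \ref{lem:share} with the site $L$ for $Z_{kL}$. Let $p$ be the resulting density with respect to the uniform distribution $w$, and put
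\[
q = p \, \exp(W_n - n/2) \neq p .
\]

Let $M$ be a margin in $c_j$. By Lemma \ref{lem:groups} we have $\bD_{c_j} \subseteq \bD_M$, so $W_j$ is a sum of variables visible in $M$. Every variable visible in $M$ has its site in $\bA_{c_j}$, so by (\ref{eqn:cov}) these variables are jointly independent of $W_n - W_j$. Consequently
\[
q_M / p_M = \E[\exp(W_n - n/2) \mid X_M] = \exp(W_j - j/2).
\]
The operator $U_v$ acts on functions of $Z$ by integrating out the coordinates whose sites contain $v$. Hence $\Pi_K Z_{jL} = 0$ unless $K$ is $L$ or $\emptyset$. The sites of the summands of $W_j$ lie in $\bD_M$, so $p$ and $q$ have the same parameters in $M$.

Finally, every $\log p_M$ and $\log q_M$ is a quadratic polynomial in $Z$, and so are its projections. As $Z$ is Gaussian under both $w$ and $q$, the pair is admissible. Thus $\cP$ is not identifying.
\end{proof}

\section{Discussion} \label{sec:discuss}

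Reducibility is the exact condition for smoothness of an ascending collection on all tables, and for identification by an arbitrary complete collection on all state spaces. In both senses Theorem \ref{thm:suff} cannot be improved.

The obstructions are not confined to variables with many levels. A variable with $2^n$ levels can be written as $n$ binary digits. Give a set of digits the margin consisting of all digits of $M(L)$, where $L$ is the set of original variables involved. The result is a complete binary collection which, under uniform coding, has the same parameters. So every non-reducible ascending collection also gives rise to binary collections for which Evans's conjecture fails.

Our results concern the whole parameterization. A particular model may be a curved exponential family even though the collection used to define it has singular points. \citet{evans:15} shows that this is so for the conditional independence model associated with Example \ref{exm:four}.

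Two cases are not settled here. One is the behaviour of a non-reducible ascending collection on a given small table. The other is that of non-ascending collections on finite tables, where boundedness provides a second source of smoothness.

\begin{exm}
Let $V = 123$, $M(1) = 13$ and $M(2) = 23$, with all other non-empty effects measured in $V$. No merge is possible, so this collection is not identifying. It is nevertheless smooth on every finite table.

To see this, note that if $p$ and $q$ have the same parameters then $\log(q/p) = a(x_1) + b(x_2)$, and
\[
a(x_1) + U_3 \log \E_p[e^{b} \mid x_1, x_3]
\]
is constant. If $b$ is constant then so is $a$. Otherwise the second term lies strictly between the minimum and maximum of $b$, so $\max a - \min a < \max b - \min b$. The same holds with $a$ and $b$ exchanged, so both are constant and $p = q$. Using $\E_p[b \mid x_1, x_3]$ in the same way shows that the Jacobian is non-singular.
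\end{exm}

This maximum principle is related to the contraction arguments in Section 4 of \citet{evans:15}. It would be interesting to know whether adding a rule of this kind to the merging procedure characterizes all the complete collections that are smooth on every finite table.

\appendix

\section{Technical Proofs}

\subsection{Proof of Lemma \ref{lem:comb}}

Let $\cP$ be ascending with no obstructed circuit, and suppose for a contradiction that the merging procedure stops with at least two groups. Write $c(L)$ for the final group containing $M(L)$, and say that $L$ belongs to this group.

Form a directed graph on the effects, with $K \to L$ if $K \in \bD_{c(L)}$. We call $K$ a \emph{parent} of $L$, and $L$ a \emph{child} of $K$. By Lemma \ref{lem:groups},
\begin{align}
K \to L \quad \Longleftrightarrow \quad K \subseteq M(L) \text{ and } c(K) \neq c(L). \label{eqn:arrow}
\end{align}
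The graph has three properties.
\begin{enumerate}
\item[(A)] Effects in the same group have the same parents.
\item[(B)] If $K \to L$, then $M(K \cup L) = M(L)$, and $L$ is not a parent of $K$.
\item[(C)] Let $\bS$ be a strongly connected set of at least two effects. If $G$ is a parent of some but not all members of $\bS$, then $G$ has a parent in $\bS$.
\end{enumerate}

Property (A) holds by definition. The first part of (B) holds because $\cP$ is ascending. For the second part, $K \to L \to K$ would give $M(K) = M(K \cup L) = M(L)$, contrary to (\ref{eqn:arrow}).

For (C), if $G$ is in the same group as a member of $\bS$, the conclusion follows from (A). Otherwise take a closed walk in $\bS$ that visits every member. By (\ref{eqn:arrow}) this is a circuit, and $G$ is contained in some but not all of its margins. Since $G$ does not obstruct it, some $L \in \bS$ is contained in $M(G)$, and then $L \to G$.

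\medskip

Call a set of groups \emph{closed} if every effect outside these groups is a parent either of all their effects or of none. The set of all groups is closed. Let $\mathcal{E}$ be a minimal closed set with at least two groups, and let $\bT$ be the set of effects belonging to them.

\medskip
\noindent\emph{Step 1. If $J \in \bT$ has a child on a directed cycle $\Gamma \subseteq \bT$, then $J$ has a parent on $\Gamma$.}
\smallskip

Suppose not. By (C), every member of $\Gamma$ is a child of $J$. In the graph induced on the children of $J$ in $\bT$, let $\bS$ be the strongly connected component containing $\Gamma$.

At least two groups meet $\bS$. They all lie in $\mathcal{E}$, and $c(J)$ is not among them. By minimality they do not form a closed set. Using (A), there is therefore an effect $K$, outside these groups, which is a parent of some but not all members of $\bS$. Since $\mathcal{E}$ is closed, $K \in \bT$.

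By (C), $K$ has a parent in $\bS$, so $\bS \cup \{K\}$ is strongly connected. As $\bS$ is a whole component, $K$ is not a child of $J$. Applying (C) to $J$ and $\bS \cup \{K\}$ shows that $J$ has a parent in this set. By (B) that parent must be $K$.

Now let $G = J \cup K$. By (B), $M(G) = M(J)$. For $L \in \bS$ we have $J \subseteq M(L)$, and neither $G$ nor $K$ is in the group of $L$. So (\ref{eqn:arrow}) shows that $G \to L$ if and only if $K \to L$. By (C), $G$ has a parent in $\bS$, and by (A) so does $J$. This contradicts (B).

\medskip
\noindent\emph{Step 2. There are a group $e \in \mathcal{E}$ and a directed path in $\bT$ from an effect of $e$ to a directed cycle contained in $\bT \setminus \bA_e$.}
\smallskip

The relation $\preceq$ has no cycles among the final groups. So we can choose $e \in \mathcal{E}$ with $d \not\preceq e$ for every other $d \in \mathcal{E}$. For each such $d$ there is an effect in $\bD_d \setminus \bA_e$. It is a parent of the effects of $d$ but not of those of $e$, so it lies in $\bT$, because $\mathcal{E}$ is closed. It follows that $\bT \setminus \bA_e$ is non-empty, and that each of its members has a parent within it. It therefore contains a directed cycle.

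Consider the effects in $\bT$ from which this cycle can be reached by a directed path in $\bT$, and the groups to which they belong. There are at least two such groups. By (A), an effect in $\bT$ outside them is a parent of none of their effects, so they form a closed set. By minimality this set is $\mathcal{E}$, and in particular it includes $e$.

\medskip
\noindent\emph{Step 3. The contradiction.}
\smallskip

Fix $e$ as in Step 2. Among all directed paths $J_0 \to \cdots \to J_s$ in $\bT$ with $c(J_0) = e$ and with $J_s$ on some directed cycle $\Gamma \subseteq \bT \setminus \bA_e$, choose one with $s$ as small as possible. Then $s \geq 1$, and by Step 1 there is $K \in \Gamma$ with $K \to J_{s-1}$. Since $K \notin \bA_e$, the effect $J_{s-1}$ does not belong to $e$; in particular $s \geq 2$.

The effect $J_{s-1}$ has both a parent and a child on $\Gamma$, so it lies on a directed cycle within $\Gamma \cup \{J_{s-1}\}$. By the minimality of $s$ it must be in $\bA_e$. Hence $J_{s-1} \in \bD_e$, that is, $J_{s-1} \to J_0$.

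So $J_0, \ldots, J_{s-1}$ is a directed cycle containing a child of $K$. By Step 1, $J_i \to K$ for some $i \leq s-1$, and (B) excludes $i = s-1$. Then $J_0 \to \cdots \to J_i \to K$ is a path to $\Gamma$ of length at most $s - 1$, contrary to the choice of $s$. \qed

\end{document}
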